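\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fb}{{\mathfrak{b}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\csm}{{c_{\mathrm{SM}}}}
\newcommand{\cma}{{c_{\mathrm{Ma}}}}
\newcommand{\cmam}{{c^-_{\mathrm{Ma}}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}

\title{Duality in flag varieties and the Chern-Mather involution}
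\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Aluffi's theorem on Chern-Mather classes and projective
duality to the duality between subvarieties of flag varieties, in all
Lie types. Every subvariety has nonnegative `ranks', indexed by Schubert
varieties. Those indexed by suitable Schubert varieties are preserved by
duality, and none of the others can be computed linearly from the
Chern-Mather class of the dual. Consequently linear relations among
Chern-Mather classes are preserved modulo an explicit subgroup, and
classical projective duality is the only nontrivial case in which they
are preserved exactly. For Grassmannians and spinor varieties we find all
linear constraints between the classes of a variety and of its dual.
\end{abstract}

\maketitle

%%%

\section{Introduction}\label{sec:intro}

A subvariety $V\subsetneq\Pbb^n$ and its dual $V^\vee$ share a conormal
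variety, whose class holds the same information as the Chern-Mather class
of either one. Starting from this, P.~Aluffi proved that projective
duality preserves linear relations among the signed Chern-Mather classes
$\cmam(V)=(-1)^{\dim V}\cma(V)$, pushed forward to the ambient space
(\cite[Theorem~1.1]{Al}). He identified the classical ranks of $V$ with
the coefficients of $\cmam(V)$ in the basis given by linear subspaces,
and suggested that analogous invariants may exist in more general
settings. Projective duality itself has been extended to flag varieties
by P.-E.~Chaput (\cite{Ch}). In this paper we prove the corresponding
extension of Aluffi's theorem, and show that it is sharp.

Let $G$ be a connected semisimple complex group with Lie algebra $\fg$,
and fix a Borel subgroup $B$. Let $X$, $Y$ be flag varieties of $G$ of
dimension $N\ge 1$, with moment maps $\mu_X:T^*X\to\fg^*$,
$\mu_Y:T^*Y\to \fg^*$. By a {\em flop\/} we mean a $G$-equivariant
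birational map
\[
\varphi: T^*X\dashrightarrow T^*Y\quad\text{such that}\quad
\mu_Y\circ\varphi=\mu_X\quad.
\]
There is a flop whenever $\mu_X$ and $\mu_Y$ are birational onto the same
nilpotent orbit closure, which is the setting of~\cite{Ch}. For example,
this happens for $\Gr(k,n)$ and $\Gr(n-k,n)$, and for any two varieties
of flags in $\Cbb^n$ with the same steps up to order.

Unless stated otherwise, subvarieties of $X$ and $Y$ (including Schubert
varieties) are closed, irreducible, and different from the ambient
variety. Their Chern-Mather classes lie in
$A_{<N}X=\bigoplus_{i<N}A_iX$, resp., $A_{<N}Y$. A subvariety $V\subset X$
is {\em suitable\/} if its conormal variety $\Lambda_V\subset T^*X$ meets
the domain of $\varphi$. The transform of $\Lambda_V$ is then the conormal
variety of a subvariety $V^\vee\subset Y$, Chaput's {\em dual\/} of $V$.
We will see that $V\mapsto V^\vee$ extends canonically to a bijection
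between {\em all\/} subvarieties of $X$ and of $Y$
(Proposition~\ref{prop:dual}).

Let $D_X\subseteq A_{<N}X$ be the subgroup generated by the classes
$\cmam(V)$ of unsuitable subvarieties, and define $D_Y$ likewise, using
$\varphi^{-1}$. As in~\cite{Al}, the main result has three formulations.

\begin{theorem}\label{thm:main}
For all subvarieties $V_1,\dots,V_r\subset X$ and integers
$b_1,\dots,b_r$,
\[
\sum_k b_k\,\cmam(V_k)\in D_X\iff \sum_k b_k\,\cmam(V_k^\vee)\in D_Y\quad.
\]
\end{theorem}

In projective space every subvariety is suitable, so $D_X=D_Y=0$ and we
recover Aluffi's theorem. The second formulation identifies $D_X$ in
general. The classes $\{S\}:=\cmam(S)$ of the $B$-stable Schubert
varieties $S\subset X$ are a basis of $A_{<N}X$. Write
$\alpha=\sum_S a_S(\alpha)\{S\}$, and call the integers
$a_S(V):=a_S(\cmam(V))$ the {\em ranks\/} of $V$.

\begin{theorem}\label{thm:basis}
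The ranks of every subvariety $V\subset X$ are nonnegative, and
\begin{equation}\label{eqn:ranks}
a_S(V)=a_{S^\vee}(V^\vee)
\end{equation}
for every suitable Schubert variety $S$. The classes $\{S\}$ of the
unsuitable Schubert varieties are a basis of $D_X$.
\end{theorem}

For the third formulation, let $Z\subset X\times Y$ be the closure of the
image of the graph of $\varphi$. For Grassmannians this is the usual
incidence variety. Put $\{Y\}=(-1)^Nc(TY)\cap[Y]$, and define
$\cJ:A_{<N}X\to A_{<N}Y$ by
\begin{equation}\label{eqn:J}
\cJ(\alpha)=(-1)^N\pr_{Y*}\Big(\cmam(Z)\cdot
\pr_X^*\big(c(TX)^{-1}\cap\alpha\big)\Big)-m\,\{Y\}\quad,
\end{equation}
where the integer $m$ is chosen so as to cancel the term of dimension $N$.

\begin{theorem}\label{thm:invo}
For every subvariety $V\subset X$,
\[
\cmam(V^\vee)\equiv\cJ(\cmam(V))\pmod{D_Y}\quad.
\]
Equality holds if $V$ is a general complete intersection of very ample
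divisors. The classes $\cmam(V)$ of the suitable varieties for which
equality holds span $A_{<N}X\otimes\Qbb$.
\end{theorem}

One would like to dispense with $D_X$ and $D_Y$, at least for suitable
varieties. The next result shows that this is impossible. Call $\varphi$
{\em elementary\/} if there are morphisms from $\Pbb(T^*X)$ and
$\Pbb(T^*Y)$ to a variety $\Sigma$, compatible with $\varphi$, such that
the second one has irreducible (or empty) fibers and the map
$\Pbb(T^*Y)\to\Pbb(\fg^*)$ factors through it. The flops of Grassmannians
and of spinor varieties are elementary, and so are those which exchange
two adjacent steps of a flag in $\Cbb^n$ (Example~\ref{exa:elem}).

\begin{theorem}\label{thm:sharp}
Let $\varphi$ be any flop.
\begin{enumerate}
\item If $T\subset Y$ is an unsuitable Schubert variety, then no linear
function of $\cmam(V)$ equals $a_T(V^\vee)$ for all suitable $V$. The same
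holds for every nonzero nonnegative combination of such ranks.
\item The implication
\[
\sum_k b_k\,\cmam(V_k)=0\implies\sum_k b_k\,\cmam(V_k^\vee)=0
\]
holds for all suitable $V_k$ if and only if either $\varphi$ is induced
by an isomorphism $X\cong Y$, or $X$ and $Y$ are dual projective spaces
and $V\mapsto V^\vee$ is projective duality.
\item If $\varphi$ is elementary, the pairs $(\cmam(V),\cmam(V^\vee))$
with $V$ suitable span over $\Qbb$ the whole space of pairs
$(\alpha,\beta)$ such that $a_S(\alpha)=a_{S^\vee}(\beta)$ for all
suitable $S$. That is, every linear constraint on these pairs follows
from~\eqref{eqn:ranks}.
\end{enumerate}
\end{theorem}

We do not know whether (3) holds for all flops.
Proposition~\ref{prop:key} shows what a further constraint would have to
look like: it would involve, with opposite signs, two unsuitable Schubert
varieties whose conormal varieties have the same image in $\fg^*$.

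The four theorems are proven in \S\ref{sec:proof}. In
\S\ref{sec:examples} we show that for Grassmannians the duality is
expressed by taking complements of subsets, exhibit a relation in
$\Gr(2,5)$ which is not preserved exactly, and compute the degree of the
dual of a general hypersurface. The last item concerns a question raised
in the introduction of~\cite{Ch}.
\smallskip

Biduality for suitable varieties, and the description of suitable
Schubert varieties and their duals, are due to Chaput. For the ordinary
Mukai flop of a projective manifold, Y.~Cao and N.~C.~Leung (\cite{CL})
compare the intersection numbers of Lagrangians and of their transforms;
their correction term, a multiple of the flopped projective space, is an
analogue of our $D_Y$. The map $\cJ$ is a convolution in the sense
of~\cite{CG}, and is close to the topological Radon transforms studied
in~\cite{Er,EOY,MT} for subvarieties of projective space. The Chern-Mather
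classes of cominuscule Schubert varieties are computed in~\cite{MS}. The
proof of Theorem~\ref{thm:basis} combines the specialization of conormal
varieties, as used in projective space in~\cite{FKM}, with Hirschowitz's
degeneration to $B$-stable cycles (\cite{Hi}).

%%%

\section{Proofs}\label{sec:proof}

\subsection{Flops and dual varieties}\label{ss:flops}
The Liouville form $\theta$ of $T^*X$ takes the value
$\langle\mu_X(\eta),v\rangle$ on the tangent vector at $\eta$ determined
by $v\in\fg$. Since $G$ has a dense orbit in $T^*X$ (Richardson's
theorem), $\varphi$ preserves $\theta$. It therefore preserves
$\omega=d\theta$ and the Euler vector field, so it commutes with scalar
multiplication. Further, $\varphi$ is \'etale wherever it is defined,
hence an open embedding there by Zariski's main theorem. Thus $\varphi$
restricts to an isomorphism between the domains of $\varphi$ and of
$\varphi^{-1}$.

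Let $\pi_X:I_X=\Pbb(T^*X)\to X$ be the bundle of lines, and let
$\zeta=c_1(\cO(1))$. The moment map is linear and injective on each
cotangent space. It induces a morphism $m_X:I_X\to\Pbb(\fg^*)$, which
pulls $\cO(1)$ back to $\cO(1)$, and $(\pi_X,m_X)$ is a closed embedding.
Let $\Gamma\subseteq I_X\times I_Y$ be the closure of the graph of the map
induced by $\varphi$, with projections
\[
I_X\overset p\longleftarrow\Gamma\overset q\longrightarrow I_Y\quad,\quad
m_X\circ p=m_Y\circ q\quad.
\]
Let $U\subseteq\Gamma$ be the graph over the domain of $\varphi$, and let
$E=\Gamma\smallsetminus U$. Then $E$ is closed and $G$-stable, and
$\dim E\le 2N-2$. The maps $p$, $q$ are isomorphisms over $p(U)$, $q(U)$.
By Zariski's main theorem, the fibers of $q$ over the points of $q(E)$
are connected and of positive dimension.

A closed subset of $I_X$ is {\em isotropic\/} if $\theta$ vanishes on the
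nonsingular part of the corresponding cone. We use the following standard
facts (cf.~\cite[Chapter~1]{CG}, \cite{Ke}). Closed subsets of isotropic
sets are isotropic. Isotropic sets have dimension at most $N-1$, and the
irreducible ones of dimension $N-1$ are precisely the projective conormal
varieties $\Phi_V=\Pbb(\Lambda_V)$. The set
$m_X^{-1}(\Pbb(\fb^\perp))$, where $\fb$ is the Lie algebra of $B$, is
the union of the $\Phi_S$ over all Schubert varieties $S$. Since the two
Liouville forms agree on the cone over $\Gamma$, a subvariety of $\Gamma$
has isotropic image in $I_X$ if and only if it has isotropic image in
$I_Y$. In this case we call it isotropic as well.

Denote by $v_V$ the valuation of the function field of $T^*X$ given by
the order of vanishing at the general point of $\Lambda_V$. This is the
valuation of the exceptional divisor of the blow-up along $\Lambda_V$.

\begin{prop}\label{prop:dual}
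For every subvariety $V\subset X$ there is a unique subvariety
$V^\vee\subset Y$ such that $\varphi$ identifies $v_V$ with $v_{V^\vee}$.
The map $V\mapsto V^\vee$ is a bijection, extends Chaput's duality, and
preserves suitable, unsuitable, and Schubert varieties. Some irreducible
subvariety of $\Gamma$ maps onto both $\Phi_V$ and $\Phi_{V^\vee}$.
\end{prop}

\begin{proof}
The closure of the graph of $\varphi$ is proper over $T^*X$ and $T^*Y$,
because the moment maps are proper. Choose a resolution of it on which
$v_V$ is the valuation of a prime divisor $F$, and let $\Lambda'$ be the
image of $F$ in $T^*Y$. This is a cone, since $v_V$ is invariant under
scaling. The form $\theta$ restricts to $0$ on $F$, so $\Lambda'$ is
isotropic and has codimension $c\ge N$.

Since $\Lambda_V$ has codimension $N$, the pull-back of the volume form
$\omega^N$ vanishes along $F$ to order exactly $N-1$. Now compute this
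order from $T^*Y$. Blowing up the nonsingular part of $\Lambda'$
contributes at least $c-1$, and there is a further positive contribution
unless $F$ is the exceptional divisor of this blow-up. Therefore $c=N$,
and $F$ is that divisor. As $\mu_Y(\Lambda')=\mu_X(\Lambda_V)\ne\{0\}$,
the cone $\Lambda'$ is not the zero section. It is the conormal variety
of a subvariety $V^\vee$.

The construction is symmetric in $X$ and $Y$ and commutes with $G$. If
$V$ is suitable, then $\varphi$ is an isomorphism at the general point of
$\Lambda_V$, and $\Lambda'$ is the transform of $\Lambda_V$. The second
assertion follows. For the last one, projectivize the image of $F$ in the
closure of the graph.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:basis}}
Define $\kappa_X:A_{N-1}I_X\to A_{<N}X$ by
\[
\kappa_X(\gamma)=(-1)^{N-1}c(TX)\cap
\pi_{X*}\big((1+\zeta)^{-1}\cap\gamma\big)\quad.
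\]
By Sabbah's formula (\cite{Sa,Ke}), which holds in any nonsingular
ambient variety, $\kappa_X[\Phi_V]=\cmam(V)$. For $0\le i<N$ we have
\begin{equation}\label{eqn:div}
\frac{(-\zeta)^i}{1+\zeta}=\frac 1{1+\zeta}-\sum_{j<i}(-\zeta)^j\quad,
\end{equation}
and $\pi_{X*}\zeta^j=0$ for $j<N-1$. Hence
$\kappa_X((-\zeta)^i\cap\pi_X^*\alpha_i)=\alpha_i$ for $\alpha_i\in A_iX$.
By the projective bundle formula, $\kappa_X$ is an isomorphism, and
\begin{equation}\label{eqn:kinv}
\kappa_X^{-1}\Big(\sum_{i<N}\alpha_i\Big)
=\sum_{i<N}(-\zeta)^i\cap\pi_X^*\alpha_i\quad.
\end{equation}
(For $X=\Pbb^n$ this computation is in \cite[\S2.2]{Al}.) In particular,
\[
[\Phi_V]=\sum_Sa_S(V)\,[\Phi_S]\quad.
\]

\begin{lemma}\label{lem:degen}
Let $C$ be a $G$-stable closed subset of $I_X$ or of $\Gamma$. Every
isotropic subvariety of $C$ is rationally equivalent in $C$ to an
effective cycle whose components are isotropic and $B$-stable.
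\end{lemma}

\begin{proof}
Choose connected subgroups $1=B_0\subset\dots\subset B_r=B$, each normal
in the next, such that $B_i$ is generated by $B_{i-1}$ and by an additive
or multiplicative one-parameter subgroup $g_i(t)$. The limit as
$t\to\infty$ of the $g_i(t)$-translates of a $B_{i-1}$-stable effective
cycle is a rationally equivalent $B_i$-stable effective cycle. Its
components are $B_i$-stable because $B_i$ is connected.

It remains to see that limits preserve isotropy. Pass to cones and
normalize the total space of the family. On this space $\theta\wedge ds=0$,
where $s=1/t$. At a general point of a component of the special fiber
there is an analytic local equation $u$ of that component with $s=u^e$,
$e\geq1$. Then $\theta\wedge du=0$, so $\theta$ restricts to $0$ on the
component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
If $\Phi_W$ is $B$-stable, then $W$ is a Schubert variety. Applying the
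lemma to $\Phi_V\subseteq I_X$ therefore gives $a_S(V)\ge0$. If $V$ is
unsuitable, we can apply it with $C=p(E)$, and we find that $a_S(V)=0$ for
all suitable $S$. This proves the statement about $D_X$. It also proves
\eqref{eqn:ranks} for unsuitable $V$, since both sides vanish.

If $V$ is suitable, let $\widetilde\Phi_V$ be the closure of
$U\cap p^{-1}(\Phi_V)$. It maps birationally onto $\Phi_V$ and onto
$\Phi_{V^\vee}$. By the lemma,
\[
[\widetilde\Phi_V]=\sum_{S\text{ suitable}}e_S\,[\widetilde\Phi_S]+[R]
\quad\text{in $A_{N-1}\Gamma$}\quad,
\]
where $R$ is a cycle with $B$-stable isotropic components contained in
$E$. Both $p_*R$ and $q_*R$ are combinations of conormal varieties of
unsuitable Schubert varieties. Applying $p_*$ gives $e_S=a_S(V)$, and
applying $q_*$ gives $e_S=a_{S^\vee}(V^\vee)$.
\end{proof}

Theorem~\ref{thm:main} follows, because $D_X$ is cut out by the
conditions $a_S=0$ with $S$ suitable, and $D_Y$ by the corresponding
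conditions $a_{S^\vee}=0$.

\subsection{Proof of Theorem~\ref{thm:invo}}
Since $I_X$ is nonsingular, there is a Gysin pull-back $p^*$
(\cite[\S8.1]{Fu}).

\begin{lemma}\label{lem:J}
$\cJ=\kappa_Y\circ q_*\circ p^*\circ\kappa_X^{-1}$.
\end{lemma}

\begin{proof}
The closure of the set of pairs $(\eta,-\varphi(\eta))$ is an irreducible
conic Lagrangian in $T^*(X\times Y)$, hence it is the conormal variety of
$Z$. Its projectivization is identified with $\Gamma$, and all three line
bundles $\cO(1)$ are pulled back from $\Pbb(\fg^*)$. Writing
$\varpi:\Gamma\to X\times Y$ for the projection, Sabbah's formula reads
\[
\varpi_*\big((1+\zeta)^{-1}\cap[\Gamma]\big)
=-c(TX)^{-1}c(TY)^{-1}\cap\cmam(Z)\quad.
\]
By \eqref{eqn:kinv}, the right-hand side of the lemma sends
$\alpha=\sum\alpha_i$ to
\[
(-1)^{N-1}c(TY)\cap\pr_{Y*}\Big(\sum_i\pr_X^*\alpha_i\cdot
\varpi_*\Big(\frac{(-\zeta)^i}{1+\zeta}\cap[\Gamma]\Big)\Big)\quad.
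\]
Substitute \eqref{eqn:div}. The terms $(-\zeta)^j$ with $j<i$ give classes
of dimension $N-1+i-j\ge N$, so they contribute a multiple of $\{Y\}$. The
terms $(1+\zeta)^{-1}$ add up to the first summand in \eqref{eqn:J}. The
total lies in $A_{<N}Y$, so it equals $\cJ(\alpha)$.
\end{proof}

The class $p^*[\Phi_V]$ is defined on $p^{-1}(\Phi_V)$, whose image in
$I_Y$ is isotropic and so has dimension at most $N-1$. Thus
$q_*p^*[\Phi_V]$ is a well-defined cycle. Over $q(U)$ it is simply the
transform of $\Phi_V$. Hence, for suitable~$V$,
\begin{equation}\label{eqn:err}
\cJ(\cmam(V))=\cmam(V^\vee)+\sum_We_V(W)\,\cmam(W)\quad,
\end{equation}
where $W$ ranges over the finitely many subvarieties with
$\Phi_W\subseteq q(E\cap p^{-1}(\Phi_V))$, and $e_V(W)$ is the coefficient
of $\Phi_W$ in this cycle. All these $W$ are unsuitable. For unsuitable
$V$ the same formula holds without the term $\cmam(V^\vee)$, which in this
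case belongs to $D_Y$. This proves the congruence in
Theorem~\ref{thm:invo}.

The rest depends on a dimension count. Let $\rho:F\to X$ be either the
identity of $X$ or the projection from $G/B$.

\begin{lemma}\label{lem:gen}
Let $\Lambda\subseteq T^*F$ be a conormal variety or the zero section, and
let $h_1,\dots,h_d$ be general sections of very ample line bundles on $F$.
Consider the points $\gamma\in E$, with $p(\gamma)=[\eta]$, for which
\[
\rho^*\eta=\xi+\sum_ic_i\,dh_i(z)
\]
for some common zero $z$ of the $h_i$ lying over $\pi_X([\eta])$, some
$\xi\in\Lambda_z$, and some $c\ne0$. These points form a set of dimension
at most $N-2$.
\end{lemma}

\begin{proof}
The pairs $(\gamma,\eta)$ form a set of dimension at most $2N-1$ which
maps $G$-equivariantly to $X$, so its fibers have dimension at most $N-1$.
The tuples $(\gamma,\eta,z,\xi,c)$, with no equation imposed, therefore
form a set of dimension at most $(N-1)+\dim F+d$. Sections of a very ample
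bundle generate $1$-jets. So for each tuple with $c\ne 0$, the equations
$h_i(z)=0$ and the displayed equation are $d+\dim F$ independent affine
linear conditions on $(h_1,\dots,h_d)$. For general $h_i$ the solutions
have dimension at most $N-1$. Finally, rescaling $(\eta,\xi,c)$ does not
change $\gamma$.
\end{proof}

Take $\Lambda$ to be the zero section, and let $K\subset F$ be the zero
locus of the $h_i$, with $\dim K<N$. Let $V$ be a component of $\rho(K)$.
A covector conormal to $V$ at a general point pulls back to a covector
conormal to $K$. As $K$ is nonsingular and complete, it follows that for
every $[\eta]\in\Phi_V$ the covector $\rho^*\eta$ is a combination of the
$dh_i(z)$ for some $z\in K$. By the lemma,
$\dim(E\cap p^{-1}(\Phi_V))\le N-2$. Thus $V$ is suitable, and the sum in
\eqref{eqn:err} is empty.

For $F=X$ this gives the statement on complete intersections. For
$F=G/B$, recall that $A^*(G/B)\otimes\Qbb$ is generated by very ample
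classes and that $\rho_*$ is surjective. The classes $\rho_*[K]$ therefore
span $A_{<N}X\otimes\Qbb$, and hence so do the fundamental classes of the
varieties $V$ just obtained. Since $\cmam(V)$ equals $\pm[V]$ plus terms
of lower dimension, their Chern-Mather classes span as well. This
completes the proof of Theorem~\ref{thm:invo}.

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $n_X:I_X\to\Sigma$ and $n_Y:I_Y\to\Sigma$ be any morphisms with
$n_X\circ p=n_Y\circ q$, for instance $m_X$ and $m_Y$. By
Proposition~\ref{prop:dual}, $n_X(\Phi_V)=n_Y(\Phi_{V^\vee})$ for all $V$.

\begin{prop}\label{prop:key}
Let $g:A_{<N}X\to\Qbb$ and $f:A_{<N}Y\to\Qbb$ be linear functions such
that $g(\cmam(V))=f(\cmam(V^\vee))$ for all suitable $V$. Then
$g=f\circ\cJ$. If $f$ does not vanish on $D_Y$, there are unsuitable
Schubert varieties $T',T''\subset Y$ such that
\[
n_Y(\Phi_{T'})=n_Y(\Phi_{T''})\quad\text{and}\quad
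f\{T'\}>0>f\{T''\}\quad.
\]
\end{prop}

\begin{proof}
The last part of Theorem~\ref{thm:invo} gives $g=f\circ\cJ$. By
\eqref{eqn:err},
\begin{equation}\label{eqn:zero}
\sum_We_V(W)\,f(\cmam(W))=0\quad\text{for all suitable $V$}\quad.
\end{equation}
We will construct $V$ for which the coefficients that matter in this sum
are positive.

Among the unsuitable Schubert varieties $T$ with $f\{T\}\ne0$, choose one
for which $n_Y(\Phi_T)$ is minimal under inclusion. Let $S=T^\vee\subset X$
and $\Psi=p^{-1}(\Phi_S)\subseteq E$. The set $q(\Psi)$ is isotropic and
$B$-stable, so its components of dimension $N-1$ have the form $\Phi_{T'}$
with $T'$ an unsuitable Schubert variety. Let $\mathcal T$ be the set of
those $T'$ occurring here for which $f\{T'\}\ne0$. For $T'\in\mathcal T$ we
have $n_Y(\Phi_{T'})\subseteq n_X(\Phi_S)=n_Y(\Phi_T)$, so equality holds
by minimality. Let $d(T')$ be the dimension of $\Psi\cap q^{-1}(y)$ for
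general $y\in\Phi_{T'}$.

We claim that $T\in\mathcal T$ and $d(T)\ge1$. By
Proposition~\ref{prop:dual}, some irreducible component $C$ of
$q^{-1}(\Phi_T)$ maps onto $\Phi_T$ and satisfies $p(C)\supseteq\Phi_S$.
Since $p(C)$ is irreducible and isotropic, it equals $\Phi_S$; that is,
$C\subseteq\Psi$. A general point of $C$ lies on no other component of
$q^{-1}(\Phi_T)$, and it is not isolated in its fiber under $q$
(\S\ref{ss:flops}). So the fibers of $C\to\Phi_T$ have positive dimension,
as claimed.

Let $d\ge1$ be the maximum of $d(T')$ over $\mathcal T$. The map
$\pi_X\circ p$ is injective on each fiber of $q$, because $m_X\circ p$ is
constant there. In particular $d\le\dim S$. Let $H\subset X$ be cut out by
$d$ general sections $h_1,\dots,h_d$ of a very ample bundle, and let
$V=S\cap H$. (If $V$ is finite, sum over its points in what follows.)
Then
\begin{equation}\label{eqn:section}
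\Lambda_V=\Big\{\xi+\sum_ic_i\,dh_i(x)\ \Big|\
x\in S\cap H,\ \xi\in(\Lambda_S)_x,\ c\in\Cbb^d\Big\}\quad.
\end{equation}
To see this, note that by the count used for Lemma~\ref{lem:gen} the
solutions $(x,\xi,c)$ of $\xi+\sum c_i\,dh_i(x)=0$ with $c\ne0$ have
dimension at most $0$. They are stable under scaling, so there are none.
It follows that the right-hand side of \eqref{eqn:section} is closed. For
general $H$, the part of $\Lambda_S|_H$ lying over the nonsingular locus
of $S$ is dense, and over this locus \eqref{eqn:section} is clear.

By \eqref{eqn:section} and Lemma~\ref{lem:gen},
\[
E\cap p^{-1}(\Phi_V)=\Psi|_H\cup(\text{a set of dimension at most $N-2$})
\quad,
\]
where $\Psi|_H$ is the part of $\Psi$ lying over $H$. Since
$p(\Psi|_H)=\Phi_S|_H$ has dimension $N-1-d$, the variety $V$ is suitable.
Further, only the $T'\in\mathcal T$ can contribute to \eqref{eqn:zero}.

Let $T'\in\mathcal T$, and let $y\in\Phi_{T'}$ be general. The fiber of
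$p^{-1}(\Phi_V)$ over $y$ is the intersection with $H$ of a projective
subset of $X$ of dimension $d(T')$. If $d(T')<d$, this fiber is empty and
$e_V(T')=0$. If $d(T')=d$, it is finite and nonempty. In this case the
components of $p^{-1}(\Phi_V)$ dominating $\Phi_{T'}$ have the expected
dimension $N-1$. Such components occur in $p^*[\Phi_V]$ with positive
multiplicity (\cite[Proposition~7.1]{Fu}), and therefore $e_V(T')>0$.

Thus \eqref{eqn:zero} says that a combination with positive coefficients
of the nonzero numbers $f\{T'\}$, $d(T')=d$, vanishes. Both signs must
occur among them.
\end{proof}

Part (1) of Theorem~\ref{thm:sharp} is immediate: a nonzero nonnegative
combination $f$ of ranks $a_T$, with $T$ unsuitable, is nonzero on $D_Y$
and is nonnegative on every~$\{T'\}$.

\begin{proof}[Proof of part (3)]
Use the morphisms to $\Sigma$ given by the definition of an elementary
flop. Suppose that $\Phi_{T'}$ and $\Phi_{T''}$ have the same image under
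$n_Y$. The preimage of this image has only one component dominating it,
since the fibers are irreducible. This component contains $\Phi_{T'}$ and
$\Phi_{T''}$. It lies in $m_Y^{-1}(\Pbb(\fb^\perp))$, which has dimension
$N-1$, so $T'=T''$.

By Proposition~\ref{prop:key}, every linear function $g(\alpha)-f(\beta)$
which vanishes on the pairs $(\cmam(V),\cmam(V^\vee))$ has $f(D_Y)=0$ and
$g=f\circ\cJ$. It therefore vanishes whenever
$\beta-\cJ(\alpha)\in D_Y\otimes\Qbb$. As $\cJ\{S\}\equiv\{S^\vee\}$ modulo
$D_Y$ for all $S$, this condition is equivalent to the equalities
$a_S(\alpha)=a_{S^\vee}(\beta)$ for suitable $S$. The opposite inclusion is
Theorem~\ref{thm:basis}.
\end{proof}

\begin{proof}[Proof of part (2)]
The implication holds if and only if $\cmam(V^\vee)$ is a linear function
of $\cmam(V)$ for suitable $V$. By Theorem~\ref{thm:invo} and part (1),
this is equivalent to $D_Y=0$, which is true in the two cases listed.
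Conversely, assume $D_Y=0$, so that all subvarieties of $Y$ are suitable.

Since the moment maps are proper, $\varphi$ and $\varphi^{-1}$ are defined
outside subsets of codimension at least $2$. So $\varphi$ identifies the
line bundles on $T^*X$ with those on $T^*Y$, together with their sections.
Fix a very ample bundle $\cL$ on $X$, and let $\cL'$ be the bundle on $Y$
whose pull-back corresponds to the pull-back of $\cL$.

Suppose first that $\cL'$ is globally generated. View bases of
$H^0(X,\cL)$ and $H^0(Y,\cL')$ as sections on both cotangent bundles.
Together with the moment maps, they define a closed embedding of $T^*X$ in
some $\Pbb^r\times\fg^*$ and a morphism from $T^*Y$ to the same space.
Hence $\varphi^{-1}$ is a morphism. It is a proper open embedding, so an
isomorphism. As it preserves scaling and $\theta$, it is induced by an
isomorphism $Y\cong X$.

Otherwise $\cL'$ has negative degree on some Schubert curve $\ell$. On the
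domain of $\varphi^{-1}$, the pull-back of $\cL'$ is generated by its
global sections. This domain therefore misses every complete curve in
$T^*Y$ on which $\cL'$ has negative degree.

Embed $Y$ by its minimal ample bundle, so that $\ell$ is a line, and fix
$o\in\ell$. Let $W\subseteq Y$ be the closure of the locus swept out by
the deformations $u:\Pbb^1\to Y$ of $\ell$ with $u(0)=o$. As $TY$ is
globally generated, $u^*TY$ is the sum of an ample bundle and a trivial
one. The space of these deformations is thus nonsingular, with tangent
space $H^0(\Pbb^1,u^*TY(-1))$ (\cite[II.1.7]{Ko}). It follows that, at a
general point $u(t)$, the tangent space to $W$ contains the fiber of the
ample summand. Every covector conormal to $W$ at $u(t)$ then extends to a
global section of $u^*T^*Y$, that is, it lies on a complete curve of
negative $\cL'$-degree. So $\Lambda_W$ misses the domain of
$\varphi^{-1}$, and our assumption forces $W=Y$.

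Now $Y$ is a union of lines through the nonsingular point $o$, so it is a
linear space $\Pbb^N$. Here $N\ge2$, since the zero section misses the
domain of $\varphi^{-1}$, and $\cL'=\cO(-a)$ with $a>0$. The dual space
$\Pbb^{N\vee}$ is again a flag variety of $G$, and the classical flop
$T^*\Pbb^N\dashrightarrow T^*\Pbb^{N\vee}$ takes $\cO(-a)$ to $\cO(a)$. By
the first case, its composition with $\varphi$ is induced by an
isomorphism $X\cong\Pbb^{N\vee}$.
\end{proof}

\begin{remark}
The formal definition of suitability in \cite{Ch} requires $\Lambda_V$ to
meet the dense $G$-orbit, which is in general a stronger condition than
ours. Lemma~\ref{lem:gen} holds with $E$ replaced by any proper $G$-stable
closed subset of $\Gamma$. So the varieties used to prove the first
assertion of Proposition~\ref{prop:key}, and the variety $S\cap H$ in its
proof, satisfy the stronger condition. Theorem~\ref{thm:sharp} remains
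true if only such $V$ and $V_k$ are allowed.
\end{remark}

%%%

\section{Examples and applications}\label{sec:examples}

\subsection{Grassmannians}\label{ss:grass}
Let $X=\Gr(k,n)$ and $Y=\Gr(n-k,n)$, with $0<2k<n$. A covector at
$L\in X$ is an endomorphism $x$ of $\Cbb^n$ with
$\im x\subseteq L\subseteq\ker x$, and similarly for $Y$. The closure of
the graph of $\varphi$ is
\[
\{(L,M,x)\ |\ \im x\subseteq L\subseteq M\subseteq\ker x\}\quad,
\]
a vector bundle over $Z=\{L\subseteq M\}$. Both $\varphi$ and
$\varphi^{-1}$ are defined exactly where $x$ has rank $k$. If $V$ is
suitable, then $V^\vee$ is the closure of the set of kernels of its
conormal vectors of rank $k$.

\begin{example}\label{exa:elem}
The fiber of $m_Y$ over $[x]$ is the Grassmannian of subspaces $M$ with
$\im x\subseteq M\subseteq\ker x$, so this flop is elementary. For the two
spinor varieties of $\mathrm{SO}_{2n}$, $n$ odd, the same holds, the fiber
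being a spinor variety of $\ker x/\im x$. If $X$ and $Y$ parametrize flags
$M_\bullet$ in $\Cbb^n$ and differ by an exchange of the two steps next to
$M_i$, let $\Sigma$ record $[x]$ and the subspaces $M_j$ with $j\ne i$. The
fibers are then the Grassmannians
\[
\{M_i\ |\ M_{i-1}+xM_{i+1}\subseteq M_i\subseteq
M_{i+1}\cap x^{-1}M_{i-1}\}\quad.
\]
\end{example}

Let $B$ be the group of upper triangular matrices of determinant $1$. For
a subset $I\subseteq\{1,\dots,n\}$ of size $k$, let $X_I^\circ$ be the
$B$-orbit of the coordinate subspace $\Cbb^I$, and define $Y_J^\circ$
likewise. The conormal space to $X_I^\circ$ at $\Cbb^I$ consists of the
strictly upper triangular matrices supported on the rows in $I$ and the
columns in the complement $I^c$. So the closure of $X_I^\circ$ is suitable
if and only if there is an injection $I\to I^c$ sending each element to a
larger one. There are $\binom nk-\binom n{k-1}$ such subsets (a ballot
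number). By Theorem~\ref{thm:sharp}(3), this is the number of independent
linear invariants shared by $V$ and $V^\vee$.

The Chern-Schwartz-MacPherson classes of the cells form a basis of the
Chow group, in which the duality takes a simple form.

\begin{prop}\label{prop:compl}
If $\cmam(V)=\sum_I\gamma_I\,\csm(X_I^\circ)$, then
\[
\cmam(V^\vee)\equiv(-1)^{k(n+1)}\sum_I\gamma_I\,\csm(Y^\circ_{I^c})
\pmod{D_Y+\Zbb\{Y\}}\quad.
\]
\end{prop}

\begin{proof}
For $j\le k$, let $R_j$ be the transform of constructible functions from
$\Gr(j,n)$ to $Y$ obtained by pulling back to the incidence variety and
pushing forward. Let $c_*$ be MacPherson's transformation (\cite{Ma}). It
commutes with proper push-forwards, and it commutes with smooth pull-backs
up to the Chern class of the relative tangent bundle (\cite{Yo}). Since
$Z$ is nonsingular of dimension $N+k(n-2k)$, formula \eqref{eqn:J} gives
\[
\cJ(c_*\psi)\equiv(-1)^{kn}c_*(R_k\psi)\pmod{\Zbb\{Y\}}
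\]
whenever $c_*\psi\in A_{<N}X$.

Let $\one_{I'}$ be the indicator function of the cell indexed by a subset
$I'$ of size $j$. The function $R_j\one_{I'}$ is $B$-invariant. Computing
Euler characteristics by counting torus-fixed points, we find that
$R_j\one_{I'}=\sum_{J\supseteq I'}\one_{Y_J^\circ}$. By
inclusion-exclusion,
\[
\one_{Y^\circ_{I^c}}=\sum_{I'\subseteq I}(-1)^{|I'|}R_{|I'|}\one_{I'}\quad.
\]
By the estimates for characteristic varieties under smooth pull-back and
proper push-forward (\cite[Propositions~5.4.4, 5.4.5]{KS}), the
characteristic cycle of $R_j\psi$ consists of covectors $x$ whose image
lies in a subspace of dimension $j$. For $j<k$, the function $R_j\psi$ is
therefore a combination of $\one_Y$ and of local Euler obstructions of
unsuitable varieties, and $c_*(R_j\psi)\in D_Y+\Zbb\{Y\}$. Hence
$c_*(R_k\one_I)\equiv(-1)^k\csm(Y^\circ_{I^c})$ modulo this subgroup, and
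Theorem~\ref{thm:invo} gives the statement.
\end{proof}

\subsection{A relation which is not preserved}
Fix a complete flag $F_\bullet$ in $\Cbb^5$. In $\Gr(2,5)$, consider a
point $o$, the line $\ell=\{F_1\subset L\subset F_3\}$, and the planes
\[
\sigma=\{F_1\subset L\subset F_4\}\quad,\quad\tau=\{L\subset F_3\}\quad.
\]
Write $\Cbb^5=U_1\oplus U_2\oplus\Cbb e$ with $\dim U_i=2$, and let
$Q\cong\Pbb^1\times\Pbb^1$ be the surface of subspaces
$L=\langle u_1,u_2\rangle$ with $u_i\in U_i$. Then
$\cmam(Q)=[\sigma]+[\tau]+4[\ell]+4[o]$, that is,
\begin{equation}\label{eqn:rel}
\cmam(Q)=\{\sigma\}+\{\tau\}+2\{\ell\}+2\{o\}\quad.
\end{equation}
All five varieties are suitable. The duals of $o$ and $\ell$ have
dimension at most $2$ and $3$, since the subspaces $M$ containing a given
$L$ form a plane. We have $\sigma^\vee=\{F_1\subset M\subset F_4\}$ and
$\tau^\vee=\{F_3\}$.

Complete $u_i$ to a basis $u_i,u_i'$ of $U_i$. A conormal vector to $Q$ at
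$L$ sends $u_1'$ to a multiple of $u_2$, sends $u_2'$ to a multiple of
$u_1$, and is arbitrary on $e$. Its kernel is in general a general
$M\supset L$, so
\[
Q^\vee=\{M\ |\ M\cap U_1\ne0,\ M\cap U_2\ne0\}
\]
has dimension $4$. The dual of \eqref{eqn:rel} thus fails in $A_4Y$,
although it holds modulo $D_Y$ by Theorem~\ref{thm:main}.

\subsection{The dual of a general hypersurface}
Keep the notation of \S\ref{ss:grass}. Let $H$ be the Pl\"ucker class on
$X$, and let $\Omega$ be the relative cotangent bundle of $\pr_Y:Z\to Y$,
of rank $r=k(n-2k)$.

\begin{prop}
Let $V\subset\Gr(k,n)$ be a general hypersurface of degree $d$. Then
\[
\pr_{Y*}\big(dH\cdot c_r(\Omega\otimes\cO(dH))\cap[Z]\big)
\]
equals $[V^\vee]$ if $V^\vee$ is a hypersurface, and vanishes otherwise.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:invo}, $\cmam(V^\vee)=\cJ(\cmam(V))$. Substituting
$\cma(V)=c(TX)\frac{dH}{1+dH}\cap[X]$ in \eqref{eqn:J}, we obtain
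\[
\cmam(V^\vee)=(-1)^{N+r-1}c(TY)\cap
\pr_{Y*}\Big(c(\Omega^\vee)\frac{dH}{1+dH}\cap[Z]\Big)-m\{Y\}\quad.
\]
The last summand cancels the contribution of the multiple of $[Y]$ in the
push-forward. The term of degree $r+1$ in
$c(\Omega^\vee)\frac{dH}{1+dH}$ is
$(-1)^rdH\cdot c_r(\Omega\otimes\cO(dH))$. The statement follows by
comparing terms of dimension $N-1$.
\end{proof}

\begin{example}
Let $X=\Gr(2,5)$, and restrict $Z$ to a line in $Y$. Put $h=-c_1(M)$ and
$\xi=c_1(M/L)$, so that $H=h+\xi$, $h^2=0$, $\int h\xi^2=1$, and
$\int\xi^3=-1$. By the Euler sequence, the degree of the class in the
proposition is that of $c_3(M\otimes\cO(dH-\xi))$, namely
\[
\int\big((d-1)\xi+dh\big)^3-h\big((d-1)\xi+dh\big)^2=2d(d-1)^2\quad.
\]
So for $d\ge2$ the dual of a general hypersurface of degree $d$ in
$\Gr(2,5)$ is a hypersurface of degree $2d(d-1)^2$.
\end{example}

\begin{thebibliography}{FKM}

\bibitem[Al]{Al} P.~Aluffi, {\em Projective duality and a Chern-Mather
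involution}, arXiv:1601.05427.

\bibitem[CL]{CL} Y.~Cao and N.~C.~Leung, {\em Mukai flops and Pl\"ucker
type formulas for hyper-K\"ahler manifolds}, arXiv:1510.05889.

\bibitem[Ch]{Ch} P.-E.~Chaput, {\em Dual varieties of subvarieties of
homogeneous spaces}, arXiv:math/0702829.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, {\em Representation theory and
complex geometry}, Birkh\"auser, 1997.

\bibitem[Er]{Er} L.~Ernstr\"om, {\em Topological Radon transforms and the
local Euler obstruction}, Duke Math. J. 76 (1994).

\bibitem[EOY]{EOY} L.~Ernstr\"om, T.~Ohmoto, and S.~Yokura, {\em On
topological Radon transformations}, J. Pure Appl. Algebra 120 (1997).

\bibitem[Fu]{Fu} W.~Fulton, {\em Intersection theory}, Springer, 1984.

\bibitem[FKM]{FKM} W.~Fulton, S.~Kleiman, and R.~MacPherson, {\em About
the enumeration of contacts}, Lecture Notes in Math. 997, Springer, 1983.

\bibitem[Hi]{Hi} A.~Hirschowitz, {\em Le groupe de Chow \'equivariant},
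C. R. Acad. Sci. Paris S\'er.~I 298 (1984).

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, {\em Sheaves on manifolds},
Springer, 1990.

\bibitem[Ke]{Ke} G.~Kennedy, {\em MacPherson's Chern classes of singular
algebraic varieties}, Comm. Algebra 18 (1990).

\bibitem[Ko]{Ko} J.~Koll\'ar, {\em Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem[Ma]{Ma} R.~MacPherson, {\em Chern classes for singular algebraic
varieties}, Ann. of Math. 100 (1974).

\bibitem[MT]{MT} Y.~Matsui and K.~Takeuchi, {\em Topological Radon
transforms and projective duality}, RIMS K\^oky\^uroku 1501.

\bibitem[MS]{MS} L.~C.~Mihalcea and R.~Singh, {\em Mather classes and
conormal spaces of Schubert varieties in cominuscule spaces},
arXiv:2006.04842.

\bibitem[Sa]{Sa} C.~Sabbah, {\em Quelques remarques sur la g\'eom\'etrie
des espaces conormaux}, Ast\'erisque 130 (1985).

\bibitem[Yo]{Yo} S.~Yokura, {\em On a Verdier-type Riemann-Roch for
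Chern-Schwartz-MacPherson class}, Topology Appl. 94 (1999).

\end{thebibliography}

\end{document}
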